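# How fast the homological degrees of an FI-module reach its regularity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $t_i$ be the $i$-th homological degree of an FI-module that is not $\sharp$-filtered. The Church–Ellenberg theorem bounds the first of the gaps $\operatorname{reg}-(t_i-i)$. We show that the same bound holds for the sum of the first $s$ gaps whenever $(s+1)!$ is invertible. This determines all possible sequences of homological degrees in characteristic zero. Over an arbitrary commutative ring, we bound the regularity and local cohomology by any single higher homological degree. This sharpens theorems of Li–Yu and of Church–Miller–Nagpal–Reinhold, and proves a conjecture of Bahran.

## 1. Introduction

Let $k$ be a commutative ring. For an FI-module $V$ over $k$, put $\deg V=\sup\{n:V_n\ne0\}$, with $\deg 0=-\infty$. Write $H_i(V)$ for FI-homology and $H^j_{\mathfrak m}(V)$ for local cohomology, and set
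$$t_i(V)=\deg H_i(V),\qquad h^j(V)=\deg H^j_{\mathfrak m}(V),\qquad \operatorname{reg}V=\sup_{i\ge1}\,(t_i(V)-i).$$
All FI-modules below are *presented in finite degrees*, meaning $t_0,t_1<\infty$. This includes all finitely generated FI-modules over Noetherian rings. The *stable degree* $\delta(V)$ is the value of $t_0(\Sigma^aV)$ for $a\gg0$, where $\Sigma$ is the shift functor.

### Known results

Li and Yu [LY, Theorem 1.3], and independently Ramos [R], proved that $V$ is $\sharp$-filtered as soon as $t_s=-\infty$ for a single $s\ge1$. Li and Yu also proved that $\operatorname{reg}V\le\max\{h^0,2t_0-1\}$ [LY, Theorem 1.9].

For $V$ not $\sharp$-filtered, put
$$m_i=m_i(V)=\operatorname{reg}V-(t_i-i)\quad(i\ge1),\qquad d=\min\{t_0,\,t_1-1\}.$$
To my knowledge, the best previous results are the following.

1. The gaps satisfy $m_1\ge m_2\ge\cdots$ and are eventually zero (Gan [G]). Moreover $\operatorname{reg}V=\max_j(h^j+j)$ (Nagpal–Sam–Snowden [NSS]).
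2. One has $m_1\le d$. This is the Church–Ellenberg bound $\operatorname{reg}V\le t_0+t_1-1$ [CE], in the sharp form given by Bahran [B1]. In terms of $t_s$ alone, 1 and 2 give $\operatorname{reg}V\le 2t_s-2s$.
3. One has $h^j\le2\delta-2j+2$ for $2\le j\le\delta+1$ (Church–Miller–Nagpal–Reinhold [CMNR], strengthening Li–Ramos [LR]).
4. Let $\gamma$ be least with $h^\gamma+\gamma=\operatorname{reg}V$. Bahran [B2] proved that $m_s=0$ for $s\ge\max\{1,2h^\gamma-\gamma\}$. When $2$ is invertible, he proved this for $s\ge\max\{1,h^\gamma-\gamma\}$, and he conjectured that this second range holds over every ring.

### New results

In Theorems A, C and D, the module $V$ is not $\sharp$-filtered.

**Theorem A.** *If $s\ge1$ and $(s+1)!$ is invertible in $k$, then*
$$m_1+m_2+\dots+m_s\le\min\{t_0,\,t_1-1\}.$$

Since the $m_i$ decrease, it follows that
$$\operatorname{reg}V\le t_s-s+\lfloor d/s\rfloor .$$
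In particular, if $(d+2)!$ is invertible, then $t_s-s=\operatorname{reg}V$ for all $s\ge d+1$. In characteristic zero Theorem A cannot be improved.

**Theorem B.** *Let $k$ be a field of characteristic $0$, and let $(t_i)_{i\ge0}$ be a sequence of nonnegative integers. It is the sequence of homological degrees of a finitely generated FI-module if and only if $(t_i-i)_{i\ge1}$ is weakly increasing with a finite limit $r$, and*
$$\sum_{i\ge1}(r+i-t_i)\le\min\{t_0,\,t_1-1\}.$$

The next two theorems need no hypothesis on $k$. Put $t_{-1}=\delta(V)$ and
$$\rho(N,q)=\max\{N-q,\ 2N-3q+1\}.$$

**Theorem C.** *For $s\ge-1$ and $j\ge0$ with $s+j\ge1$,*
$$h^j\le\rho(t_s,\,s+j).$$
*In particular, for every $s\ge1$,*
$$\operatorname{reg}V\le\max\{t_s-s,\ 2t_s-3s+1\}.\tag{1}$$
*If $k$ is a $\mathbb Q$-algebra, then $\rho$ may be replaced by $\rho_0(N,q)=N-q+\lfloor (N-q)/q\rfloor$.*

Inequality (1) is a quantitative form of [LY, Theorem 1.3], and it improves the bound $2t_s-2s$ by up to $s-1$. The case $s=0$ refines [LY, Theorem 1.9] to
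$$h^j+j\le\max\{t_0,\,2t_0-2j+1\}\qquad(j\ge1).$$
The case $s=-1$ gives
$$h^j\le\max\{\delta-j+1,\,2\delta-3j+4\}\qquad(j\ge2),$$
which is strictly better than item 3 for $3\le j\le\delta$. For $s\in\{-1,0,1\}$, the bounds on $h^j$ are sharp over $\mathbb Z$ (Proposition 5.3).

**Theorem D.** *Let $s\ge1$.*

*(a) If $\gamma$ is any index with $h^\gamma+\gamma=\operatorname{reg}V$, then*
$$2m_s\le\max\{0,\ h^\gamma-\gamma-s+1\}.$$
*In particular $m_s=0$ for $s\ge h^\gamma-\gamma$, so Bahran's conjecture holds.*

*(b) If $s\ge2d+1$, then $m_s=0$. Thus the index at which $t_s-s$ reaches the regularity is bounded in terms of $t_0$ alone.*

I do not know whether the invertibility hypothesis in Theorem A can be removed, and I do not claim that (1) is sharp for $s\ge2$.

## 2. Preliminaries

For a finite set $A$, let $M(A)$ be the free FI-module $S\mapsto k[\operatorname{Inj}(A,S)]$, and let $M(n)=M([n])$. We use the following known facts.

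**(P1)** FI-modules presented in finite degrees form an abelian category [CMNR, §2]. The group $H_i(V)_n$ is the homology of the Koszul complex
$$K_i(V)_n=\bigoplus_{I\subseteq[n],\,|I|=i}V([n]\setminus I)\otimes\det(I).$$
Its differential is the alternating sum of the maps that remove one element from $I$ ([CE]; see [G, Theorem 2]).

**(P2)** A module $V$ is $\sharp$-filtered if and only if $H_i(V)=0$ for all $i\ge1$. Shifts of $\sharp$-filtered modules are $\sharp$-filtered. For every $V$, the module $\Sigma^aV$ is $\sharp$-filtered for $a\gg0$ [N, LY, R].

**(P3)** There is a complex $0\to V\to F^0\to\dots\to F^n\to0$, exact in large degrees, with every $F^j$ $\sharp$-filtered. For any such complex, the cohomology at $V$ is the torsion submodule $H^0_{\mathfrak m}(V)$, and the cohomology at $F^j$ is $H^{j+1}_{\mathfrak m}(V)$ [CMNR, Theorem 2.10]. In particular, $\sharp$-filtered modules have no local cohomology, and torsion modules have no higher local cohomology.

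**(P4)** One has $\operatorname{reg}V=\max_j(h^j+j)$. If $V$ is not $\sharp$-filtered, then $0\le t_1-1\le t_2-2\le\cdots$. (See [NSS, G], or [B2, §1] for this generality.)

**(P5)** If $V$ is not $\sharp$-filtered, it has a submodule $U$ such that $V/U$ is $\sharp$-filtered and $t_0(U)\le\min\{t_0(V),t_1(V)-1\}$ ([LY, Corollary 3.4], [G, Lemma 19]). Hence $U$ and $V$ have the same $H_i$ for $i\ge1$, and the same local cohomology.

**(P6)** One has $\delta(V)\le t_0(V)$. The stable degree of an extension is the maximum of the stable degrees of the submodule and the quotient. The cokernel of $V\to\Sigma^aV$ has stable degree at most $\delta(V)-1$ [CMNR, Proposition 2.9].

We also use two standard constructions.

**Free resolutions.** Let $0\to Z\to P\to V\to0$ be exact, with $P$ free and $t_0(P)=t_0(V)$. Then $t_0(Z)\le\max\{t_0(V),t_1(V)\}$ and $t_i(Z)=t_{i+1}(V)$ for $i\ge1$. Iterating gives a free resolution $P_\bullet\to V$ with
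$$t_0(P_i)\le\max\{t_0(V),\dots,t_i(V)\}.\tag{2}$$

**Cosyzygies.** Put $T=H^0_{\mathfrak m}(V)$ and $F=\Sigma^a(V/T)$ for some $a\gg0$. Define $W$ by the exact sequence
$$0\to V/T\to F\to W\to0.\tag{3}$$
Then $F$ is $\sharp$-filtered, $t_0(F)=\delta(V)$, and $\delta(W)\le\delta(V)-1$. Also $t_0(W)\le t_0(V)-1$, because $\Sigma^aM(n)/M(n)$ is generated in degrees less than $n$. The long exact sequences give
$$H^j_{\mathfrak m}(W)\cong H^{j+1}_{\mathfrak m}(V)\quad(j\ge0),\qquad \operatorname{reg}V=\max\{\deg T,\ \operatorname{reg}W+1\},\tag{4}$$
and, for $i\ge1$, an exact sequence
$$H_{i+2}(W)\to H_i(T)\to H_i(V)\to H_{i+1}(W)\to H_{i-1}(T).\tag{5}$$
Iterating (4) shows that $H^j_{\mathfrak m}(V)=0$ for $j>\max\{0,\delta(V)+1\}$.

## 3. Proof of Theorem A

The idea is to construct an exact functor that lowers each $t_i$ by at least $\ell$, but lowers the regularity by at most $\ell+1$ when $m_\ell>0$. To control the regularity, we distinguish representations by their "number of rows", in the spirit of [NSS].

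Fix $\ell\ge1$ with $(\ell+1)!$ invertible in $k$. For a finite set $A$, let
$$\alpha_A=\sum_{\sigma\in\operatorname{Sym}(A)}\operatorname{sgn}(\sigma)\,\sigma .$$
Let $\mathfrak a_n\subseteq kS_n$ be the two-sided ideal generated by the $\alpha_A$ with $A\subseteq[n]$ and $|A|=\ell+1$. Thus $\mathfrak a_n=0$ for $n\le\ell$.

Call a $kS_n$-module $Y$ *full* if $\mathfrak a_nY=Y$. Quotients and extensions of full modules are full. For $i\ge\ell+1$ the module $K_i(V)_n$ is full: if $A\subseteq I$ and $|A|=\ell+1$, then $\alpha_A$ acts on the summand indexed by $I$ as multiplication by $(\ell+1)!$.

**Lemma 3.1.** *If $\operatorname{reg}V\le b$ and $i\ge\ell+1$, then $H_i(V)_{b+i}$ is full.*

*Proof.* We induct on $t_0(V)$, the case $V=0$ being trivial. Take $T$ and $W$ as in (3). By (4), $\deg T\le b$ and $\operatorname{reg}W\le b-1$.

The first inequality gives $K_{i-1}(T)_{b+i}=0$. So $H_i(T)_{b+i}$ is a quotient of $K_i(T)_{b+i}$ and is full, and (5) gives an exact sequence
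$$H_i(T)_{b+i}\to H_i(V)_{b+i}\to H_{i+1}(W)_{(b-1)+(i+1)}\to0.$$
The right-hand term is full by induction, so the middle term is full. ∎

**Lemma 3.2.** *Let $X\neq0$ be a $kS_r$-module with $\mathfrak a_rX=0$. Then $Y=\operatorname{Ind}_{S_r\times S_\ell}^{S_{r+\ell}}(X\boxtimes\operatorname{sgn})$ is not full.*

*Proof.* We use the combinatorial form of the partial trace on tensor powers of $k^\ell$. Define a linear map $\operatorname{tr}:kS_n\to kS_{n-1}$ as follows. If $\sigma(n)=n$, then $\operatorname{tr}\sigma=\ell\sigma$. Otherwise, $\operatorname{tr}\sigma$ is obtained by deleting $n$ from its cycle in $\sigma$. This is a map of $kS_{n-1}$-bimodules.

If $n\in A$ and $A'=A\setminus\{n\}$, then $\alpha_A=\bigl(1-\sum_{i\in A'}(i\ n)\bigr)\alpha_{A'}$. Hence
$$\operatorname{tr}\alpha_A=(\ell+1-|A|)\,\alpha_{A'}.\tag{6}$$

We claim that $\operatorname{tr}(\mathfrak a_n)\subseteq\mathfrak a_{n-1}$. The ideal $\mathfrak a_n$ is spanned by the elements $\sigma\alpha_A=\alpha_{\sigma A}\,\sigma$ with $|A|=\ell+1$. If $n\notin A$ or $n\notin\sigma A$, the claim follows from the bimodule property. Otherwise there is $g\in\operatorname{Sym}(A)$ such that $\sigma g$ fixes $n$. Then
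$$\operatorname{tr}(\sigma\alpha_A)=\pm\,\sigma g\operatorname{tr}(\alpha_A)=0$$
by (6). This proves the claim.

Let $\operatorname{Tr}:kS_{r+\ell}\to kS_r$ be the $\ell$-fold composite of these maps, and let $B=\{r+1,\dots,r+\ell\}$. By (6), $\operatorname{Tr}\alpha_B=\ell!$. Define
$$\varphi:Y\to X,\qquad \sigma\otimes x\mapsto\operatorname{Tr}(\sigma\alpha_B)\,x.$$
This is well defined, because $\operatorname{Tr}$ is right $kS_r$-linear, $\alpha_B$ commutes with $S_r$, and $g\alpha_B=\operatorname{sgn}(g)\alpha_B$ for $g\in\operatorname{Sym}(B)$.

The map $\varphi$ is nonzero, since $\varphi(1\otimes x)=\ell!\,x$. But $\varphi(\mathfrak a_{r+\ell}Y)\subseteq\mathfrak a_rX=0$. Hence $Y$ is not full. ∎

Now fix a set $A$ with $\ell+1$ elements, and define
$$(\Phi V)(S)=\alpha_A\cdot V(S\sqcup A).$$
Since $\alpha_A/(\ell+1)!$ is idempotent, $\Phi$ is a direct summand of $\Sigma^{\ell+1}$. So $\Phi$ is exact, and it preserves projective modules and, by (P2), $\sharp$-filtered modules. Applying $\Phi$ to the complex in (P3) gives
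$$H^j_{\mathfrak m}(\Phi V)\cong\Phi H^j_{\mathfrak m}(V).\tag{7}$$

**Lemma 3.3.** *If $V$ is not $\sharp$-filtered and $t_0(V)<t_1(V)$, then $t_i(\Phi V)\le t_i(V)-\ell$ for all $i\ge0$.*

*Proof.* Decompose $S\mapsto M(n)(S\sqcup A)$ according to the number $c$ of points of $A$ hit by an injection. The $c$-th summand is $\operatorname{Sym}(A)$-stable, and it is free on generators of degree $n-c$. If $c\le\ell-1$, each of its basis elements is fixed by a transposition of $A$, so $\alpha_A$ kills it. Thus $\Phi M(n)$ is generated in degrees at most $n-\ell$.

By (P4) and (2), $V$ has a free resolution with $t_0(P_i)\le t_i(V)$. Then $\Phi P_\bullet$ is a projective resolution of $\Phi V$ with $t_0(\Phi P_i)\le t_i(V)-\ell$. ∎

**Lemma 3.4.** *If $V$ is not $\sharp$-filtered and $m_\ell(V)>0$, then $\operatorname{reg}\Phi V\ge\operatorname{reg}V-\ell-1$. In particular, $\Phi V$ is not $\sharp$-filtered.*

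*Proof.* We induct on $t_0(V)$. Put $r=\operatorname{reg}V$, so that $H_\ell(V)_{r+\ell}=0$. Take $T$ and $W$ as in (3). By (4), $\operatorname{reg}W\le r-1$ and $K_{\ell-1}(T)_{r+\ell}=0$.

*Case 1: $\operatorname{reg}W=r-1$.* By (5), $H_{\ell+1}(W)_{r+\ell}=0$. So $m_{\ell+1}(W)>0$, and then $m_\ell(W)>0$ by (P4). By induction, $\operatorname{reg}\Phi W\ge r-\ell-2$. By (4) and (7), $H^j_{\mathfrak m}(\Phi W)\cong H^{j+1}_{\mathfrak m}(\Phi V)$. Hence $\operatorname{reg}\Phi V\ge r-\ell-1$ by (P4).

*Case 2: $\operatorname{reg}W\le r-2$.* By (4), $X=T_r$ is nonzero. By (5), $H_\ell(T)_{r+\ell}$ is a quotient of $H_{\ell+2}(W)_{(r-2)+(\ell+2)}$, so it is full by Lemma 3.1. The exact sequence
$$K_{\ell+1}(T)_{r+\ell}\to K_\ell(T)_{r+\ell}\to H_\ell(T)_{r+\ell}\to0$$
now shows that $K_\ell(T)_{r+\ell}=\operatorname{Ind}_{S_r\times S_\ell}^{S_{r+\ell}}(X\boxtimes\operatorname{sgn})$ is full.

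By Lemma 3.2, $\mathfrak a_rX\ne0$. Thus $r\ge\ell+1$ and $(\Phi T)_{r-\ell-1}\ne0$. By (7), $h^0(\Phi V)\ge r-\ell-1$, and (P4) finishes the proof. ∎

**Proof of Theorem A.** We induct on $t_0(V)$. By (P5), we may assume $t_0(V)<t_1(V)$. We must then show that $m_1+\dots+m_s\le t_0(V)$.

If $m_1=\dots=m_s=0$, there is nothing to prove. Otherwise, let $\ell\le s$ be the largest index with $m_\ell>0$, and form $\Phi$ for this $\ell$. By Lemmas 3.3 and 3.4, the module $\Phi V$ is not $\sharp$-filtered, it satisfies $t_0(\Phi V)\le t_0(V)-\ell$, and
$$m_i(\Phi V)\ge(\operatorname{reg}V-\ell-1)+i-(t_i(V)-\ell)=m_i(V)-1.$$
The induction hypothesis, applied to $\Phi V$, gives
$$\sum_{i=1}^{s}m_i(V)=\sum_{i=1}^{\ell}m_i(V)\le\ell+\sum_{i=1}^{\ell}m_i(\Phi V)\le\ell+t_0(\Phi V)\le t_0(V).\qquad∎$$

## 4. Proof of Theorem B

Necessity follows from (P4) and Theorem A.

For sufficiency we use the resolutions of Eisenbud–Fløystad–Weyman [EFW, §3], in the infinite-variable form given by Sam–Snowden [SS, "EFW complexes"]. Under Schur–Weyl duality, their statement is as follows. For every partition $\lambda$ and integer $e\ge1$, there is a finitely generated FI-module $E$ such that $H_0(E)$ is the Specht module of shape $\lambda$ and, for $i\ge1$, $H_i(E)$ is the Specht module of shape
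$$(\lambda_1+e,\ \lambda_1+1,\ \lambda_2+1,\ \dots,\ \lambda_{i-1}+1,\ \lambda_{i+1},\ \lambda_{i+2},\ \dots).$$
Hence $t_0(E)=|\lambda|$, and $t_i(E)=|\lambda|+e+\lambda_1-\lambda_i+i-1$ for $i\ge1$.

Given a sequence as in the theorem, put $\lambda_i=r+i-t_i$ and $e=t_1-|\lambda|$. The hypotheses say exactly that $\lambda$ is a partition, $e\ge1$, and $|\lambda|\le t_0$. Since $t_1+\lambda_1=r+1$, we get $t_i(E)=r+i-\lambda_i=t_i$ for $i\ge1$. So $E\oplus M(t_0)$ has the required homological degrees. ∎

Taking $\lambda=(1^d)$ gives $m_d=1$. So the range $s\ge d+1$ stated after Theorem A is optimal.

## 5. Proof of Theorem C

Throughout the proof, $\rho$ may be read as $\rho_0$ when $k$ is a $\mathbb Q$-algebra. For $N\ge0$ and $q\ge1$, both functions are increasing in $N$ and decreasing in $q$.

The *chessboard complex* $\Delta_{N,n}$ is the simplicial complex whose faces are the injections from subsets of $[N]$ to $[n]$. Put
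$$\nu=\min\{N,\ n,\ \lfloor(N+n+1)/3\rfloor\}.$$
We use three theorems about it, for $N,n\ge1$.

- (Björner–Lovász–Vrećica–Živaljević [BLVZ]) $\tilde H_{c-1}(\Delta_{N,n};\mathbb Z)=0$ for $c<\nu$. By universal coefficients, the same holds over $k$.
- (Friedman–Hanlon [FH]) $\tilde H_{c-1}(\Delta_{N,n};\mathbb Q)=0$ if $c<N$ and $(N-c)(n-c)>c$.
- (Shareshian–Wachs [SW, Theorem 3.1]) $\tilde H_{\nu-1}(\Delta_{N,n};\mathbb Z)\ne0$ if $N+n\ge3$.

For $N\ge1$, define a complex of free FI-modules
$$G^0\to G^1\to\dots\to G^N,\qquad G^q=\bigoplus_{A\subseteq[N],\ |A|=N-q}M(A).$$
Its differential is the alternating sum of the maps that restrict an injection to a subset with one element fewer. Let
$$L_N=\ker(G^0\to G^1)\subseteq M(N).$$
Closely related modules appear in the study of tails of FI-modules by Patzt and Wiltshire-Gordon [PW].

**Lemma 5.1.** *For $1\le q\le N$, we have $H^{q+1}_{\mathfrak m}(L_N)_n\cong\tilde H_{N-q-1}(\Delta_{N,n};k)$. If $L$ is any direct sum of copies of $L_N$, then $h^{q+1}(L)\le\rho(N,q)$.*

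*Proof.* In degree $n$, the complex $G$ is the augmented chain complex of $\Delta_{N,n}$. So $H^q(G)_n=\tilde H_{c-1}(\Delta_{N,n};k)$, where $c=N-q<N$.

If $n>\max\{N-q,2N-3q+1\}$, then $c<n$ and $N+n+1\ge3(c+1)$. So $c<\nu$, and the group vanishes. If $k$ is a $\mathbb Q$-algebra and $n>\rho_0(N,q)$, then $(N-c)(n-c)=q(n-c)>c$, and again the group vanishes.

Thus $0\to L_N\to G^0\to\dots\to G^N\to0$ is exact in large degrees. Now apply (P3) to this complex and to its direct sums. ∎

**Proposition 5.2.** *If $N\ge0$, $\delta(Z)\le N$ and $q\ge1$, then $h^{q+1}(Z)\le\rho(N,q)$.*

*Proof.* We use induction on $N$ and, for fixed $N$, descending induction on $q$. For $q>N$ the group $H^{q+1}_{\mathfrak m}(Z)$ is zero. So assume $1\le q\le N$.

Dividing by the torsion submodule, we may assume that $Z$ is torsion-free. By (3), there is an exact sequence
$$0\to Z\to F\to W\to0$$
with $t_0(F)\le N$ and $\delta(W)\le N-1$. Choose a surjection $\pi:P\oplus P'\to F$, where $P$ is a direct sum of copies of $M(N)$ and $P'$ is free with $t_0(P')\le N-1$. Let $L\subseteq P$ be the corresponding direct sum of copies of $L_N$. Since $M(N)/L_N$ embeds in $G^1$, we have $\delta(P/L)\le N-1$.

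We claim that the image of $L$ in $W$ is torsion. By (3), $W/H^0_{\mathfrak m}(W)$ embeds in a quotient $F'$ of a free module $P''$ with $t_0(P'')\le N-1$. The composite $P\to W\to F'$ lifts to a map $P\to P''$. For $n<N$, every map $M(N)\to M(n)$ is a linear combination of restrictions along injections $[n]\to[N]$. Each such restriction factors through a component of $G^0\to G^1$, and therefore kills $L_N$. So $L$ maps to zero in $F'$, which proves the claim.

Let $L'=\ker(L\to W)$. By the claim, $L/L'$ is torsion, so $H^{q+1}_{\mathfrak m}(L')\cong H^{q+1}_{\mathfrak m}(L)$. The map $\pi$ sends $L'$ into $Z$. Taking its kernel and cokernel gives an exact sequence
$$0\to R\to L'\to Z\to C\to0.$$
Here $\delta(R)\le N$, since $R\subseteq P$. The module $C$ embeds in $F/\pi(L')$, which is a quotient of $(P/L')\oplus P'$. Hence $\delta(C)\le N-1$.

The long exact sequences of local cohomology give
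$$h^{q+1}(Z)\le\max\{h^{q+1}(L'),\ h^{q+2}(R),\ h^{q+1}(C)\}.$$
By Lemma 5.1 and the two induction hypotheses, these three terms are at most $\rho(N,q)$, $\rho(N,q+1)$ and $\rho(N-1,q)$ respectively. Each of these is at most $\rho(N,q)$. ∎

**Proof of Theorem C.** For $s=-1$ the assertion is Proposition 5.2, or is trivial if $V$ is torsion.

Let $s\ge0$. If $s\ge1$, then (P4) and (P5) allow us to assume $t_0<t_1<\dots<t_s$. So by (2) there is an exact sequence
$$0\to Z\to P_s\to\dots\to P_0\to V\to0$$
with each $P_i$ free and $t_0(P_s)\le t_s$. Then $\delta(Z)\le t_s$. Free modules have no local cohomology, so $H^j_{\mathfrak m}(V)\cong H^{j+s+1}_{\mathfrak m}(Z)$. Proposition 5.2 with $q=s+j$ gives the bound on $h^j$.

Inequality (1) follows from $\operatorname{reg}V=\max_j(h^j+j)$. ∎

**Proposition 5.3 (sharpness).** *Let $k=\mathbb Z$, $s\in\{-1,0,1\}$ and $N\ge1$. There is a finitely generated FI-module with $t_s\le N$ and $h^{q-s}=\rho(N,q)$ for all $1\le q\le N$.*

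*Proof.* Put $c=N-q$ and $n=\rho(N,q)$. If $c=0$, then $n=0$ and $\tilde H_{-1}(\Delta_{N,0};\mathbb Z)=\mathbb Z$.

If $c\ge1$, then $N+n\ge3$. Also $n\ge c$ and $N+n+1\ge3c+2$, with equality in at least one of these. So $\nu=c$, and $\tilde H_{c-1}(\Delta_{N,n};\mathbb Z)\ne0$ by [SW].

In both cases Lemma 5.1 gives $h^{q+1}(L_N)=\rho(N,q)$. For $s=-1,0,1$, take respectively
$$L_N,\qquad M(N)/L_N,\qquad \operatorname{coker}(G^0\to G^1).$$
Each has $t_s\le N$, and by dimension shifting its $H^{q-s}_{\mathfrak m}$ is $H^{q+1}_{\mathfrak m}(L_N)$. ∎

## 6. Proof of Theorem D

Put $r=\operatorname{reg}V$.

**(a)** We may assume $m_s>0$. Substituting $t_s=h^\gamma+\gamma+s-m_s$ into Theorem C gives
$$h^\gamma\le\max\{h^\gamma-m_s,\ \ 2h^\gamma-\gamma-s-2m_s+1\}.$$
The first entry is smaller than $h^\gamma$. So the second entry is at least $h^\gamma$, which says that $2m_s\le h^\gamma-\gamma-s+1$. ∎

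**(b)** By (P4) we may take $s=2d+1$, and by (P5) we may assume $t_0(V)\le d$. If $r\le s$, then $h^\gamma-\gamma\le s$ and part (a) applies. So assume $r\ge2d+2$.

*Reduction to the torsion submodule.* Theorem C, applied with $t_0$, gives $h^j+j\le2d\le r-2$ for all $j\ge1$. Hence $T=H^0_{\mathfrak m}(V)$ has degree $r$, and $\operatorname{reg}(V/T)\le r-2$. It follows that $H_{s+1}(V/T)_{r+s}=0$, so $H_s(T)_{r+s}$ embeds in $H_s(V)_{r+s}$.

It therefore suffices to show that $H_s(T)_{r+s}\neq0$. Since $K_{s-1}(T)_{r+s}=0$, it is enough to construct a nonzero linear map on $K_s(T)_{r+s}$ that kills all boundaries.

*An invariant map.* Let $X=T_r$. Following [CE], consider the elements
$$\beta_u=\prod_{i=1}^u\bigl(1-(2i-1\ \ 2i)\bigr)\in kS_r\qquad(0\le u\le d+1).$$
An injection from a set of size at most $d$ misses one of the $d+1$ pairs $\{2i-1,2i\}$. So $\beta_{d+1}$ kills $M(n)_r$ for $n\le d$, and hence kills $X\subseteq V_r$.

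Choose $u\le d$ maximal with $\beta_uX\ne0$. For distinct $i,j>2u$, the element $\beta_u(1-(i\ j))$ is conjugate to $\beta_{u+1}$, so it kills $X$. Since $s>2u$, we obtain
$$\beta_u\sigma x=\beta_ux\qquad\text{for all }x\in X\text{ and }\sigma\in\operatorname{Sym}\{s,\dots,r\}.\tag{8}$$

*A map that kills boundaries.* Colour $[r+s]$ with $s$ colours: give $i\le r$ the colour $\min\{i,s\}$, and give $r+i$ the colour $i$. Call a set $I=\{i_1,\dots,i_s\}$ *rainbow* if $i_a$ has colour $a$ for each $a$.

For rainbow $I$, choose a colour-preserving bijection $g:[r+s]\setminus I\to[r]$, and put
$$\psi(x\otimes i_1\wedge\dots\wedge i_s)=\beta_u\,g_*x.$$
By (8), this does not depend on the choice of $g$. Let $\psi$ vanish on all other summands. Then $\psi:K_s(T)_{r+s}\to X$ is nonzero, because $\beta_uX\ne0$.

Now consider the boundary of an element in the summand of $K_{s+1}(T)_{r+s}$ indexed by $J$. If $J$ has no rainbow subset, then $\psi$ kills this boundary. Otherwise $J$ has exactly two rainbow subsets, $J\setminus\{i\}$ and $J\setminus\{i'\}$, where $i$ and $i'$ have the same colour. Ordering $J$ by colour makes $i$ and $i'$ adjacent, so these two terms of the boundary have opposite signs. The two bijections $g$ can be chosen to agree on $[r+s]\setminus J$. Hence the two terms cancel under $\psi$.

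Thus $H_s(T)_{r+s}\ne0$, so $H_s(V)_{r+s}\ne0$ and $m_s=0$. ∎
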